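# The Partition Principle, the ordering principle and the prime ideal theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every regular uncountable κ we construct a model of ZF in which the Partition Principle, the ordering principle and DC$_{<\kappa}$ hold, while the order extension principle and DC$_\kappa$ fail. In particular, the Partition Principle does not imply the Boolean prime ideal theorem. By a second construction, we show that the Boolean prime ideal theorem together with choice for all well-ordered families does not imply that the reals can be well-ordered.

## 1. Introduction

We consider two chains of consequences of the axiom of choice (AC):

$$\mathrm{BPI}\Rightarrow\mathrm{OEP}\Rightarrow\mathrm{OP},\qquad\qquad \mathrm{PP}\Rightarrow\mathrm{AC_{WO}}\Rightarrow\mathrm{DC}.$$

Here BPI is the Boolean prime ideal theorem, OEP says that every partial order extends to a linear order, and OP says that every set can be linearly ordered. The Partition Principle PP says that if $S$ surjects onto $T$, then $T$ injects into $S$. The principle $\mathrm{AC_{WO}}$ is choice for well-ordered families. The implications in the second chain are due to Pincus (see [14]) and Jensen (see [7, Chapter 8]).

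As in [5], DC$_\lambda$ says that a tree without terminal nodes which is closed under increasing sequences of length less than λ has an increasing sequence of length λ. We write DC$_{<\kappa}$ if this holds for all $\lambda<\kappa$.

How much of these two chains can hold together without AC? The best previous results are the following.

- Halpern and Lévy [3] showed that BPI does not imply AC. Mathias [9] showed that OP does not imply OEP.
- Pincus [11] showed that OP + DC$_{<\kappa}$ does not imply AC. Holy and Schilhan [4, 5] gave modern proofs.
- Pincus [12] showed that BPI + DC does not imply AC; see also Ransom [13]. Zapletal [16] showed that BPI + DC does not imply the existence of a Vitali set. In the models of [12] and [16], $\mathrm{AC_{WO}}$ fails.
- OpenAI [10] recently showed that PP does not imply AC.

We prove two theorems. Each combines the top of one chain with part of the other.

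**Theorem 1.** *Assume $V=L$, and let κ be regular and uncountable. Some cardinal-preserving forcing extension has an inner model $N$ of ZF with the following properties.*

1. *PP and DC$_{<\kappa}$ hold.*
2. *Every set injects into the power set of an ordinal. Hence OP holds.*
3. *OEP, BPI and DC$_\kappa$ fail.*
4. *There is $X\subseteq\mathcal P(\kappa)$ such that every set is equinumerous with exactly one set*
$$S(\mu,\nu)=(X\times\mu)\sqcup\nu,$$
*where μ, ν are well-ordered cardinals and either $\mu=0$ or $\kappa\le\mu\le\nu$. Moreover, $S(\mu,\nu)$ injects into $S(\mu',\nu')$ if and only if $\mu\le\mu'$ and $\nu\le\nu'$.*

**Theorem 2.** *Every model of ZFC + CH has a symmetric extension in which BPI and $\mathrm{AC_{WO}}$ hold and the reals cannot be well-ordered.*

Theorem 1 strengthens the consistency theorems of [4], [5], [9] and [10] simultaneously. It shows, relative to Con(ZF), that PP implies neither BPI nor DC$_{\omega_1}$. Theorem 2 raises Pincus's theorem on BPI from DC to $\mathrm{AC_{WO}}$. Its proof does not use the Halpern–Läuchli theorem. We do not settle whether PP + BPI implies AC.

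**Sources of the methods.** The proofs use only standard facts about forcing, ordinal definability and symmetric extensions, but several ideas have antecedents.

The derivation of PP from $\mathrm{AC_{WO}}$ and a dichotomy for a single set appears in [10], following Ryan-Smith [14]. Our Lemmas 3.2(a) and 4.2(b) have counterparts in the monoid construction of [10]. We work instead with a generic semilattice. Support intersection arguments are also central to [4, 5].

By Theorem 1(4), the cardinals of $N$ are well-founded and have no infinite antichain. Whether well-foundedness of the cardinals implies AC is an old question [1, 6]. The negative answer can also be deduced from the dichotomy in [10], so we do not claim that answer by itself as new.

In Theorem 2, the use of a maximal invariant filter goes back to Halpern [2]. The argument for $\mathrm{AC_{WO}}$ is a forcing analogue of the cofinal orbits criterion of [15].

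## 2. Semilattices

A *semilattice* is a partial order in which any two elements have a meet. A *subsemilattice* is a subset closed under meets. A semilattice is *directed* if any two elements have an upper bound. A *filter* is a nonempty upward closed subsemilattice, and a *base* of a filter is a coinitial subset of it.

We write ${\downarrow}a=\{u:u\le a\}$ and ${\uparrow}a=\{u:u\ge a\}$. An inequality involving a set, such as $I<z$, applies to every member of that set.

**Definition.** Write $A\sqsubseteq B$ if $A$ is a subsemilattice of $B$ and every $z\in B$ satisfies the following.

- **(S1)** If $u,v\in A$ and $u,v\le z$, then $u,v\le w\le z$ for some $w\in A$.
- **(S2)** If $I\subseteq A$, $\emptyset\ne F\subseteq A$ and $I<z<F$, then $I<u<F$ for some $u\in A$.
- **(S3)** For every filter $F$ of $A$ there is $f\in F$ such that $z\wedge f\in A$ or $z\wedge f\le F$.

These conditions are trivial for $z\in A$.

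**Lemma 2.1.**

(a) *The relation $\sqsubseteq$ is transitive.*

(b) *If $B$ is a union of subsemilattices $B_\xi$ with $A\sqsubseteq B_\xi$, then $A\sqsubseteq B$.*

(c) *If $A$ is directed and $A\sqsubseteq B$, this remains true after adding a new greatest element to $B$.*

*Proof.* Parts (b) and (c) are immediate. For (a), let $A\sqsubseteq B\sqsubseteq D$ and $z\in D$. Conditions (S1) and (S2) follow by applying them twice.

For (S3), let $F$ be a filter of $A$. Apply (S3) to the filter generated by $F$ in $B$, and decrease the resulting element to some $f\in F$. Then $z\wedge f\le F$ or $z\wedge f\in B$. In the second case, apply (S3) for $A\sqsubseteq B$ to $z\wedge f$ to obtain $f'\in F$, and use $f\wedge f'$. ∎

**Lemma 2.2 (gluing).** *Let $A,B$ be semilattices such that $C=A\cap B$ is a subsemilattice of both, with the same order. Suppose that $C$ is downward closed in $A$ and that every $u\in A$ has a greatest element $\hat u$ of $C$ below it. Let $H$ be either empty, or a filter of $B$ such that $C<b<H$ for some $b\in B$.*

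*Order $A\cup B$ by keeping both orders and declaring, for $u\in A\setminus C$ and $z\in B$,*
$$z<u\iff z\le\hat u,\qquad\qquad u<z\iff z\in H.$$
*Then $A\cup B$ is a semilattice, $A$ is a subsemilattice of it, and $B\sqsubseteq A\cup B$. For $u\in A$ and $z\in B$, the meet $u\wedge z$ is $u$ if $z\in H$, and $\hat u\wedge z$ otherwise.*

*Proof.* Call the elements of $A\setminus C$ new. Every element of $A$ is below every element of $H$, and no element of $H$ is below an element of $A$. Together with the monotonicity of $u\mapsto\hat u$, this gives antisymmetry and transitivity.

No new element is below an element of $B\setminus H$, which gives the formula for $u\wedge z$. If a new element is below $z,z'\in B$, then $z\wedge z'\in H$, so meets in $B$ are preserved. If $z\in B$ is below $u,v\in A$, then $z\le\hat u\wedge\hat v\le u\wedge v$, so meets in $A$ are preserved.

It remains to check (S1)–(S3) over $B$ for a new element $u$. The elements of $B$ below $u$ have a greatest member $\hat u$, giving (S1). If $I<u<F$ as in (S2), then $I\le\hat u$ and $F\subseteq H$, so $I<b<F$. Finally, let $F$ be a filter of $B$. Either $F\subseteq H$, and then $u\le F$, or there is $f\in F\setminus H$, and then $u\wedge f\in B$. ∎

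**Lemma 2.3 (duplication).** *Let $A\sqsubseteq B$, with $A$ directed, and let $a\in A$. Let $k$ be an injection on $A$ which is the identity on $C=A\cap{\downarrow}a$ and maps $A\setminus C$ outside $B$. Let $H$ be either empty, or a filter of $B$ with $a<b<H$ for some $b\in B$. Glue the copy $k[A]$ to $B$ by Lemma 2.2. Then also $k[A]\sqsubseteq k[A]\cup B$.*

*Proof.* Lemma 2.2 applies with $\widehat{k(u)}=u\wedge a$. An element $z\in H$ lies above all of $k[A]$, so it satisfies (S1)–(S3) as in Lemma 2.1(c).

Let $z\in B\setminus H$ and put $z'=z\wedge a$. For all $u\in A$,
$$z\wedge k(u)=z'\wedge u,\qquad\qquad k(u)\le z\iff u\le z'.$$
Thus (S1) for $z$ over $k[A]$ follows from (S1) for $z'$ over $A$.

Suppose $k[I]<z<k[F]$ with $F\neq\emptyset$. Then $z=z'$ and $I<z\le F$. Also $z\notin F$, since otherwise $z=k(z)\in k[F]$. So some $u\in A$ satisfies $I<u<F$, and $k(u)$ witnesses (S2).

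Given a filter $F$ of $A$, apply (S3) to $z'$ to obtain $f\in F$. If $z'\wedge f\in A$, then $z\wedge k(f)\in C\subseteq k[A]$. If $z'\wedge f\le F$, then $z\wedge k(f)\le z'\wedge g\le k(g)$ for every $g\in F$. ∎

## 3. The forcing

In Sections 3–6, assume $V=L$ and fix a regular uncountable κ. *Small* means of size less than κ. Fix an index set $J$ of size κ.

A *marking* of a semilattice is an injection from a nonempty, downward directed subset into κ. Two markings are *coherent* if either their domains generate different filters, or they generate the same filter and the markings have the same restriction to ${\downarrow}w$ for some $w$ in that filter. Coherence is unaffected by enlarging the semilattice.

A *condition* $p=(A_p,e_p,\Lambda_p)$ consists of:

- a small directed semilattice $A_p$, possibly empty, whose underlying set is contained in $J$;
- a small partial function $e_p:A_p\times\kappa\to A_p$ with $e_p(x,\alpha)\le x$;
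- a small set $\Lambda_p$ of pairwise coherent markings of $A_p$.

Put $q\le p$ if $A_p\sqsubseteq A_q$, $e_p\subseteq e_q$ and $\Lambda_p\subseteq\Lambda_q$.

By Lemma 2.1, this defines a partial order $\mathbb P$ in which the union of a small descending sequence is a lower bound. Since $|\mathbb P|=\kappa$, the forcing preserves cardinals. It adds no small sequences of ground model sets.

An injection $i:A_p\to J$ transports $p$ to a condition $i(p)$. In particular, permutations of $J$ act as automorphisms of $\mathbb P$.

**Lemma 3.1.** *Let $r\le p$ and $a\in A_p$. Apply Lemma 2.3 to $A_p\sqsubseteq A_r$, with $k$ taking values in $J$, and add a new greatest element. Together with the unions of the functions and of the sets of markings of $r$ and $k(p)$, this gives a condition below both $r$ and $k(p)$.*

*Proof.* The requirements on the semilattices follow from Section 2. The two functions agree on their common domain: if $x\in A_p$ and $x\le a$, then $k$ fixes both $x$ and $e_p(x,\alpha)$.

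Suppose $\lambda\in\Lambda_r$, $\mu\in\Lambda_p$, and the domains of λ and $k(\mu)$ generate the same filter. Choose $u,v\in\operatorname{dom}\mu$ and $z\in\operatorname{dom}\lambda$ with $k(v)\le z\le k(u)$. Then $z\le a$, so $k(v)=v\le a$. Thus μ and $k(\mu)$ agree below $v$. Since λ and μ are coherent, so are λ and $k(\mu)$. ∎

Let $G$ be generic. Any unused index can be added to a condition as a new greatest element. So $G$ makes $J$ into a semilattice in which every small set has a strict upper bound, and $A_p\sqsubseteq J$ for all $p\in G$.

By density, the generic function $e$ is total, and $e(x,\cdot)$ maps κ onto ${\downarrow}x$.

**Lemma 3.2.** *The following hold in $V[G]$.*

(a) *Every filter of $J$ has a small base. In fact, it has a base which is the domain of a marking in some condition of $G$.*

(b) *No strictly increasing κ-sequence in $J$ is bounded.*

*Proof.* First note that for every function $h:J\to J$ in $V[G]$ and every $w\in J$, there is $p\in G$ such that $A_p$ contains $w$ and is closed under $h$. Indeed, below any condition we can build a descending ω-sequence, starting with a condition containing $w$, in which each condition decides $h$ on the preceding semilattice and contains those values. Its union forces the required closure.

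(a) Let $F$ be a filter. For each $u$ that is not a lower bound of $F$, choose $h(u)\in F$ with $u\not\le h(u)$. Take $p\in G$ such that $A=A_p$ meets $F$ and is closed under $h$. Put $F_0=F\cap A$, and let $I$ be the set of lower bounds of $F_0$ in $A$. Closure under $h$ gives $I\le F$.

Given $z\in F$, apply (S3) to $z$ and $F_0$ to obtain $f$. If $z\wedge f\notin A$, then $I<z\wedge f<F_0$. By (S2), some $u\in A$ satisfies $I<u<F_0$. But then $u\in I$, which is absurd. Hence $z\wedge f\in F_0$, so $F_0$ is a base of $F$.

If a condition below $p$ has no marking whose domain generates the same filter as $F_0$, we can add any injection $F_0\to\kappa$ as a marking. The second assertion follows by density.

(b) Suppose $(x_\xi)_{\xi<\kappa}$ is strictly increasing and its set $F$ of upper bounds is nonempty. For $u\notin F$, let $h(u)$ be a term $x_\xi\not\le u$. Take $p\in G$ such that $A=A_p$ meets $F$ and is closed under $h$, and let $I$ be the set of terms in $A$.

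For large ξ we have $I<x_\xi<F\cap A$. By (S2), some $u\in A$ satisfies $I<u<F\cap A$. Closure under $h$ gives $u\in F$, a contradiction. ∎

## 4. The model and its supports

For $x\in J$, put $\ell(x)=\{\alpha<\kappa:e(x,\alpha)=x\}$. The map ℓ is injective: if $x\not\le y$, it is dense to put $e(x,\alpha)=x\wedge y$ and $e(y,\alpha)=y$ for some α.

Let $X=\ell[J]\subseteq\mathcal P(\kappa)$. Transport the order, the function $e$ and the generic markings to $X$.

A *realization* of a condition $p$ is an injection $i:A_p\to X$ such that $(\ell^{-1}\circ i)(p)\in G$. Realizations preserve meets. Let
$$R=\{(p,i): i\text{ is a realization of }p\}.$$
The natural name for $R$ is invariant under all ground model permutations of $J$. The set $X$ and all its transported structure are definable from $R$.

From now on, *definable* means definable in $V[G]$ from $R$ and ordinals. For $x\in X$, let $D_x$ be the class of sets definable from $x$. Let $d(\alpha,x)$ be the α-th member of $D_x$ in its canonical well-order. Every $D_x$ contains $V=L$. Using $e(x,\cdot)$, we see that $D_x$ contains every small sequence of elements of ${\downarrow}x$. In particular, $y\le x$ implies $D_y\subseteq D_x$.

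Let $N$ consist of the sets hereditarily in $\bigcup_{x\in X}D_x$. Since $X$ is directed, these are the sets hereditarily ordinal definable from $R$ and finitely many members of $X$. Thus $N$ is a model of ZF [8, Chapter 13], and $X\in N$.

A small sequence of members of $N$ has the form $(d(\alpha_\xi,x))_\xi$ for a single $x$, with $(\alpha_\xi)_\xi\in V$. Therefore $N$ is closed under small sequences in $V[G]$, and **DC$_{<\kappa}$ holds in $N$**.

**Lemma 4.1 (continuity).** *Suppose that a definable property holds of $x_1,\dots,x_n\in X$. Then there are a condition $p$, a realization $i$ of $p$, and $u_1,\dots,u_n\in A_p$ with $i(u_l)=x_l$, such that the property holds of $j(u_1),\dots,j(u_n)$ for every realization $j$ of $p$.*

*Proof.* Put $u_l=\ell^{-1}(x_l)$. Take $p\in G$ containing these indices and forcing the property, and let $i=\ell\restriction A_p$. Given $j$, the small map $\ell^{-1}\circ j$ belongs to $V$ and extends to a permutation π of $J$. Since $\pi(p)\in G$, the symmetry lemma gives the conclusion. ∎

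**Lemma 4.2.** *Let $i$ realize $p$, and let $a\in A_p$. Say that a realization of $p$ is* over $a$ *if it agrees with $i$ on $A_p\cap{\downarrow}a$.*

(a) *For every $z\in X$ there is a realization $j$ over $a$ such that $j(u)\wedge z\le i(a)$ for all $u\in A_p$.*

(b) *Let $u\in A_p$ with $u\not\le a$. Let $F$ be a filter of $X$, and suppose $i(a)<b<F$. Then there are κ many points $y=j(u)$, with $j$ a realization over $a$, such that ${\uparrow}y\cap{\uparrow}b=F$.*

(c) *Suppose that $a=x\wedge x'$ in $A_p$, that $j$ is a realization over $a$, and that $i(x)\wedge j(x)=i(a)$. Then there are realizations $k,m$ of $p$ with*
$$k(x)=i(x),\qquad k(x')=m(x'),\qquad m(x)=j(x).$$

*Proof.* These are density arguments, so within this proof we identify $X$ with $J$. In (a) and (b), replacing $p$ by $i(p)$ lets us assume that $p\in G$ and that $i$ is the identity.

(a) Apply Lemma 3.1, with $H=\emptyset$, to any $r\le p$ containing $z$.

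(b) Fix a small base $F_0$ of $F$, and $r_0\in G$ below $p$ containing $F_0\cup\{b\}$. For any $r\le r_0$, apply Lemma 3.1 with $H$ the filter generated by $F_0$ in $A_r$. In the resulting condition $q$, the common upper bounds of $k(u)$ and $b$ are exactly the members of $H$ and the new greatest element.

If $q\in G$, then (S1) for $A_q\sqsubseteq J$ gives ${\uparrow}k(u)\cap{\uparrow}b=F$. Since $k(u)\notin A_r$, and $A_r$ can contain any given small set, genericity gives κ many such points.

(c) Let $r\le i(p),j(p)$, and write $A=A_p$ and $B=A_r$. In this part, ${\downarrow}x$ and ${\downarrow}x'$ are computed in $A$. Choose injections $k,m:A\to J$ with
$$k=i\text{ on }{\downarrow}x,\qquad m=j\text{ on }{\downarrow}x,\qquad k=m\text{ on }{\downarrow}x',$$
whose values are otherwise distinct and outside $B$. The hypothesis gives $k[A]\cap m[A]=k[{\downarrow}x']$. It suffices to find a condition below $r$, $k(p)$ and $m(p)$.

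Form $K=k[A]\cup m[A]$ by duplicating $k[A]$ over $k(x')$, with $H=\emptyset$. Both copies are downward closed in $K$, and $k[A],m[A]\sqsubseteq K$. The set
$$C=K\cap B=i[{\downarrow}x]\cup j[{\downarrow}x]$$
is downward closed in $K$. Its meets in $K$ and in $B$ agree, because for $u,v\le x$ both semilattices give $i(u)\wedge j(v)=i(u\wedge v\wedge a)$. The greatest elements of $C$ below $k(u)$ and $m(u)$ are $i(u\wedge x)$ and $j(u\wedge x)$, respectively.

We can therefore glue $K$ to $B$ by Lemma 2.2, with $H=\emptyset$, and $B\sqsubseteq K\cup B$. The subset $B\cup k[A]$ is downward closed in $K\cup B$. Its order is exactly that obtained by duplicating $i[A]\sqsubseteq B$ over $i(x)$. Hence $k[A]\sqsubseteq B\cup k[A]$, and Lemma 2.1(b) gives $k[A]\sqsubseteq K\cup B$. The same holds for $m[A]$.

Add a greatest element, and take the unions of the three functions and of the three sets of markings. Their compatibility is a pairwise requirement, and each pair is covered by Lemma 3.1. This gives the required condition. ∎

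**Lemma 4.3.** *For $x,x'\in X$ we have $D_x\cap D_{x'}=D_{x\wedge x'}$ and $D_x\cap X={\downarrow}x$.*

*Proof.* Suppose $s=d(\alpha,x)=d(\beta,x')$. Apply continuity to the second equality, obtaining $p,i,u,u'$ with $i(u)=x$ and $i(u')=x'$. Put $a=u\wedge u'$.

Let $j$ be any realization over $a$. By Lemma 4.2(a), applied to an upper bound of $i(u)$ and $j(u)$, there is a realization $n$ over $a$ with
$$n(u)\wedge i(u)=n(u)\wedge j(u)=i(a).$$
Lemma 4.2(c), applied to $j$ and $n$, gives realizations $k,m$ with
$$d(\alpha,j(u))=d(\beta,k(u'))=d(\beta,m(u'))=d(\alpha,n(u)).$$
The same argument applies with $i$ in place of $j$. Thus $s=d(\alpha,j(u))$ for every realization $j$ over $a$. This defines $s$ from $i\restriction{\downarrow}a$, which belongs to $D_{x\wedge x'}$. The reverse inclusion is clear.

Now suppose $y=d(\alpha,x)\in X$. Apply continuity to this equality, with $i(a)=x$ and $i(u)=y$. Every realization $j$ over $a$ has $j(u)=y$. Lemma 4.2(a) with $z=y$ gives $y\le x$. ∎

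If a subset of $X$ has a well-order in $D_x$, all its elements belong to $D_x$. Hence **a subset of $X$ in $N$ is well-orderable in $N$ exactly when it is bounded**. In particular, $X$ is not well-orderable in $N$.

Let $\mathcal F$ be the set of all filters of $X$ in $V[G]$. By Lemma 3.2(a), a filter $F$ has a small base below each $w\in F$, so $F\in D_w$ for every $w\in F$. Thus $\mathcal F\in N$. Also $|\mathcal F|=\kappa$ in $V[G]$.

For $F\in\mathcal F$, put $D_F=\bigcap_{x\in F}D_x$.

**Lemma 4.4.** *There is an injection $c_F:D_F\to\mathrm{Ord}$, uniformly definable from $F$. Consequently, in $N$ every set injects into $\mathcal F\times\theta$ for some ordinal θ.*

*Proof.* For $s\in D_x$, let $o_x(s)$ be the ordinal with $d(o_x(s),x)=s$. For $s\in D_F$ and a generic marking λ whose domain is a base of $F$, put
$$c_\lambda(s)=\{(\lambda(x),o_x(s)):x\in\operatorname{dom}\lambda\}.$$
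This is a small function from ordinals to ordinals, so it belongs to $L$. Such markings exist by Lemma 3.2(a). Let $c_F(s)$ be the least position of any of these functions in the canonical well-order of $L$.

If $c_F(s)=c_F(t)$, then $c_\lambda(s)=c_\mu(t)$ for two such markings. By coherence, there is $x$ with $\lambda(x)=\mu(x)$. Hence $o_x(s)=o_x(t)$, and $s=t$.

For $s\in N$, the set $F(s)=\{x:s\in D_x\}$ is a filter by Lemma 4.3. The map $s\mapsto(F(s),c_{F(s)}(s))$ is definable and injective. Its restriction to any set of $N$ belongs to $N$. ∎

## 5. The cardinals of N

**Lemma 5.1.** *$\mathrm{AC_{WO}}$ holds in $N$.*

*Proof.* Let $(S_\xi)_{\xi<\theta}\in N\cap D_a$ be a sequence of nonempty sets. Choose $a<b<c$ in $X$.

For a given ξ, write $S_\xi=d(\beta,a)$, and choose α and $y>a$ with $d(\alpha,y)\in d(\beta,a)$. Continuity and Lemma 4.2(b), with $F={\uparrow}c$, give $y'\le c$ such that $d(\alpha,y')\in S_\xi$.

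Thus every $S_\xi$ meets $D_c$. Choose its least element in the canonical well-order of $D_c$. ∎

**Lemma 5.2.** *In $N$, the set $\mathcal F\times\kappa$ injects into every unbounded $Y\subseteq X$.*

*Proof.* Let $Y\in D_a$, and choose $a<b<c$ in $X$. For each filter $F\subseteq{\uparrow}c$, put
$$Y_F=\{y\in Y:{\uparrow}y\cap{\uparrow}b=F\},\qquad Z_F=\{(E,\xi)\in\mathcal F\times\kappa:E\cap{\uparrow}c=F\}.$$
The sets $Y_F$ are pairwise disjoint. The sets $Z_F$ partition $\mathcal F\times\kappa$, and each has size κ in $V[G]$.

Some $y_0\in Y$ is not below $a$. Apply continuity to the statement $y_0\in Y$, viewed as a property of $y_0$ and $a$. Lemma 4.2(b) then shows that every $Y_F$ has size κ in $V[G]$.

Both $Y_F$ and $Z_F$ are contained in $D_F$. Indeed, $y\le F$ for $y\in Y_F$, and $F\subseteq E$ for $(E,\xi)\in Z_F$. Hence $c_F$ well-orders both sets. Their order types have cardinality κ in $L$, since cardinals are preserved.

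The least bijection in $L$ between these order types gives a bijection $Z_F\to Y_F$. The union of these bijections is definable from $Y,b,c$, so it belongs to $N$. ∎

**Proof of Theorem 1(1), (2) and (4).** Work in $N$. Since $x\mapsto{\uparrow}x$ injects $X$ into $\mathcal F$, Lemmas 4.4 and 5.2 give three facts:

- $X\times\kappa$ is equinumerous with $X$;
- every subset of $X$ is well-orderable or equinumerous with $X$;
- every set injects into $X\times\theta$ for some ordinal θ.

Since $X\subseteq\mathcal P(\kappa)$, the last fact gives (2). The power set of an ordinal is linearly ordered lexicographically.

Given a subset of $X\times\theta$, use $\mathrm{AC_{WO}}$ to choose, for each of its θ slices, either a well-order or a bijection with $X$. This shows that every set is equinumerous with $(X\times\mu)\sqcup\nu$ for some well-ordered cardinals μ, ν. If $\mu\ne0$, we may replace μ by $\max(\mu,\kappa)$, and then ν by $\max(\mu,\nu)$, without changing the cardinality. So we may assume that $(\mu,\nu)$ is as in (4).

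Suppose that $S(\mu',\nu')$ surjects onto $S(\mu,\nu)$ in $N$. In $V[G]$ these sets have cardinalities $\nu'$ and ν, so $\nu\le\nu'$.

If $\mu\ne0$, no slice $X\times\{\xi\}$ of the target is contained in the image of $\nu'$, because $X$ is not well-orderable in $N$. So the image of $X\times\mu'$ meets all μ slices. It follows that $\mu'\ne0$ and, counting in $V[G]$, that $\mu\le\kappa\cdot\mu'=\mu'$.

Thus a surjection forces $\mu\le\mu'$ and $\nu\le\nu'$, and these inequalities give an inclusion $S(\mu,\nu)\subseteq S(\mu',\nu')$. This proves PP. An injection with nonempty domain gives a surjection in the reverse direction, so (4) follows as well. DC$_{<\kappa}$ was proved in Section 4. ∎

## 6. Failure of DC$_\kappa$ and of order extension

Every small subset of $X$ has a strict upper bound. So DC$_\kappa$ in $N$ would give a strictly increasing κ-sequence in $X$. Its range would be well-orderable in $N$, hence bounded, contrary to Lemma 3.2(b).

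The next proposition completes the proof of Theorem 1.

**Proposition 6.1.** *The order of $X$ has no linear extension in $N$.*

*Proof.* Suppose that $\prec\;=d(\alpha,a)$ is one. Choose $a<b<x$ in $X$. Lemma 4.2(a) gives $a<b'<x'$ with $x\wedge x'=a$. Interchanging the two chains if necessary, we obtain points with
$$a<b<x,\qquad x\wedge y=a,\qquad x\prec y.$$
Use the same letters for their indices. Take $p\in G$ containing them and forcing that $d(\alpha,\ell(a))$ is a linear extension of the order in which $\ell(x)$ precedes $\ell(y)$.

Take three copies $A_l$ of $A_p$, for $l\in\mathbb Z/3$, which share $C=A_p\cap{\downarrow}a$ and are otherwise disjoint. Write $u_l$ for the copy of $u$ in $A_l$. Order their union $B$ by the orders of the copies together with
$$u_{l+1}\le v_l\quad\text{whenever }u\le y\text{ and }x\le v.$$
This is a partial order, since $a\le x$ and $x\not\le y$. Meets within each copy are preserved, and
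$$v_l\wedge w_{l+1}=\begin{cases}(w\wedge y)_{l+1}&\text{if }x\le v,\\ v\wedge w\wedge a&\text{otherwise.}\end{cases}$$

We check that $A_l\sqsubseteq B$. There are two cases.

*Case 1: $z=w_{l+1}\notin C$.* The greatest element of $A_l$ below $z$ is $w\wedge a$, giving (S1). Every element of $A_l$ above $z$ is at least $x_l$, so $b_l$ witnesses (S2). If a filter $F$ of $A_l$ is contained in ${\uparrow}x_l$, then $z\wedge f=(w\wedge y)_{l+1}\le F$ for all $f\in F$. Otherwise $z\wedge f\in C$ for some $f\in F$. This gives (S3).

*Case 2: $z=v_{l-1}\notin C$.* No element of $A_l$ is above $z$, so (S2) is vacuous. Put $z'=y_l$ if $x\le v$, and $z'=v\wedge a$ otherwise. Then $z'\in A_l$, and $z\wedge f=z'\wedge f$ for all $f\in A_l$. This gives (S1) and (S3).

The three copies of $e_p$ agree on $C$. Suppose that markings from $A_l$ and $A_{l+1}$ generate the same filter. An element of $A_l$ below an element of $A_{l+1}$ lies in $C$, so this filter meets $C$. Below such a point both markings agree with their originals in $\Lambda_p$. They are therefore coherent.

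Adding a greatest element gives a condition below all three copies of $p$. Each copy is the image of $p$ under a permutation fixing $a$. So this condition forces a linear order to contain the cycle
$$x_0\prec y_0\prec x_2\prec y_2\prec x_1\prec y_1\prec x_0,$$
a contradiction. ∎

## 7. The prime ideal theorem with well-ordered choice

This section is independent of Sections 2–6. Assume ZFC + CH, and let $\Gamma=\operatorname{Aut}(\mathbb Q,<)$.

We first isolate a property of forcings that will yield $\mathrm{AC_{WO}}$ and the failure of AC. We then show that equivariant solutions of compactness problems can be added while preserving it.

### 7.1. Doubling and compactness problems

A *Γ-poset* is a forcing poset with an action of Γ by automorphisms in which every condition $p$ has a finite *support*: a finite subset of $\mathbb Q$ whose pointwise stabilizer fixes $p$.

A Γ-poset has *doubling* if the following holds. Whenever $s<t$ are finite subsets of $\mathbb Q$ and $s\cup t$ supports $p$, there is $\gamma\in\Gamma$ such that γ fixes $s$ pointwise, $t<\gamma[t]$, and $\gamma p$ is compatible with $p$. Replacing γ by its inverse, we can arrange $\gamma[t]<t$ instead.

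Let $\Sigma_n$ be the set of finite partial functions from $\mathbb Q^n$ to $2$, with the natural action of Γ. A *problem* over $P$ is a Γ-invariant set $F\subseteq P\times\Sigma_n$, for some $n$.

In a generic extension $V[G]$, a function $c:\mathbb Q^n\to2$ *solves* $F$ if there is no $(p,\sigma)\in F$ with $p\in G$ and $\sigma\subseteq c$. The problem is *consistent* if it is forced to have a solution.

By compactness, $F$ is inconsistent exactly when it contains finitely many pairs $(p_i,\sigma_i)$ such that the $p_i$ have a common lower bound and every $c$ extends some $\sigma_i$. Thus consistency is preserved by increasing unions. It is also unchanged on passing to a Γ-poset containing $P$ as a complete subposet.

A name $\dot c$ is *equivariant* if, for all $p,\gamma,\bar x,\varepsilon$,
$$p\Vdash\dot c(\bar x)=\varepsilon\iff\gamma p\Vdash\dot c(\gamma\bar x)=\varepsilon.$$

**Lemma 7.1.** *Let $P$ have doubling, let $r\in P$, and let $u_1<\dots<u_m$ be rationals. For every power $K$ of $2$ there are $\rho_w\in\Gamma$, for $w\in K^m$, such that:*

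- *the conditions $\rho_w r$ have a common lower bound;*
- *if $w,w'$ first differ at position $j$, then $\rho_w,\rho_{w'}$ agree on $u_1,\dots,u_{j-1}$, and one of their images of $\{u_j,\dots,u_m\}$ lies entirely below the other.*

*Proof.* Start with the family consisting of the identity, and treat $j=m,m-1,\dots,1$ in turn. On reaching $j$, all maps constructed so far fix $u_1,\dots,u_j$.

Choose a common lower bound of their images of $r$, and a finite support for it containing all their images of $u_1,\dots,u_m$. Split this support into the part strictly below $u_j$ and the rest. Apply doubling to obtain γ, and enlarge the family by all maps $\gamma\rho$ with ρ in the family.

Perform this operation $\log_2K$ times, always splitting at $u_j$. This gives $K$ translates of the family with which stage $j$ began. They fix $u_1,\dots,u_{j-1}$, and their images of $\{u_j,\dots,u_m\}$ occupy pairwise disjoint intervals. Use position $j$ of $w$ to index these translates. ∎

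**Lemma 7.2.** *Let $P$ be a countable Γ-poset with doubling, and let $F$ be a consistent problem over $P$. Then $P$ is a complete subposet of a countable Γ-poset $P'$ with doubling, whose action extends that on $P$, and which has an equivariant name for a solution of $F$.*

*Proof.* By Zorn's lemma, extend $F$ to a maximal consistent problem $E\subseteq P\times\Sigma_n$. Let
$$P'=\{(p,\sigma)\in P\times\Sigma_n:\ p\Vdash\text{“some solution of $E$ extends }\sigma\text{”}\},$$
ordered coordinatewise, with reverse inclusion on $\Sigma_n$.

This is a countable Γ-poset. The map $p\mapsto(p,\emptyset)$ is a complete embedding, since $p$ is a reduction of $(p,\sigma)$. By density, the union of the second coordinates of a generic filter is a total function. It solves $E$ by the definition of $P'$, and its canonical name is equivariant.

To prove doubling, let $s<t$ with $s\cup t$ supporting $(p,\sigma)\in P'$. We may assume $t\ne\emptyset$.

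Since $p$ forces that some solution extends σ, we have $(p,\sigma)\notin E$. By maximality, adding its Γ-orbit to $E$ gives an inconsistent problem. Hence there are $r\in P$ and $\gamma_1,\dots,\gamma_k\in\Gamma$ such that $r\le\gamma_i p$ for all $i$, and
$$r\Vdash\text{“every solution of $E$ extends some }\gamma_i\sigma\text{”}.$$

Let $u_1<\dots<u_m$ enumerate $\bigcup_i\gamma_i[s\cup t]$, and define $j_i$ by $u_{j_i}=\min\gamma_i[t]$. Apply Lemma 7.1 with $K>k$. Take a $P$-generic $G$ containing all the conditions $\rho_wr$, and a solution $c$ of $E$ in $V[G]$. Since $E$ is invariant, we can give each word $w\in K^m$ a colour $i\in\{1,\dots,k\}$ such that $\rho_w\gamma_i\sigma\subseteq c$.

We claim that, for some $i$, two words of colour $i$ first differ at position $j_i$. Suppose not, and build a word from left to right. At position $j$, for each $i$ with $j_i=j$, at most one choice of the next letter can be continued to a word of colour $i$. Since $K>k$, we can avoid all these choices. The resulting word has no colour, a contradiction.

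Take such words $w,w'$, and put $\alpha=\rho_w\gamma_i$ and $\beta=\rho_{w'}\gamma_i$. These maps agree on $s$, and we may assume $\alpha[t]<\beta[t]$. Both $\alpha p$ and $\beta p$ belong to $G$, and $c$ extends $\alpha\sigma\cup\beta\sigma$. By the forcing theorem, $\alpha(p,\sigma)$ and $\beta(p,\sigma)$ are compatible in $P'$. So $\alpha^{-1}\beta$ witnesses doubling. ∎

### 7.2. The iteration

Let $P_0$ consist of the finite partial functions $e:\mathbb Q\times\omega\to\mathbb Q$ with $e(x,n)\le x$, ordered by reverse inclusion. It has doubling. Indeed, if $s<t$ and $s\cup t$ supports $e$, then entries with $x\in s$ have values in $s$. So $e\cup\gamma e$ is a condition whenever γ fixes $s$ pointwise and $t<\gamma[t]$.

Apply Lemma 7.2 repeatedly, taking unions at limit stages. This gives a chain $(P_\alpha)_{\alpha<\omega_1}$ of countable Γ-posets with doubling, each complete in its successors. By CH, there are at most $\aleph_1$ problems over each $P_\alpha$. We can therefore arrange that every consistent one is solved at a later stage.

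The union $P$ has doubling, and every $P_\alpha$ is complete in it. It is also ccc. Given a maximal antichain $A$, a closure argument gives α such that $A\cap P_\alpha$ is maximal in $P_\alpha$. Completeness then gives $A\subseteq P_\alpha$.

**Lemma 7.3.** *Every consistent problem over $P$ has an equivariant $P$-name for a solution.*

*Proof.* Let $F\subseteq P\times\Sigma_n$ be consistent. For each σ, the ccc gives a countable subset of $\{p:(p,\sigma)\in F\}$ which is met by exactly the same generic filters. Choose α so that $P_\alpha$ contains all these countable sets.

Then $F\cap(P_\alpha\times\Sigma_n)$ is a consistent problem over $P_\alpha$. In every $P$-extension it has the same solutions as $F$. The canonical name for the solution added for it remains equivariant over $P$. ∎

Let $G$ be $P$-generic. Let $M$ be the symmetric extension determined by Γ and the filter generated by the pointwise stabilizers of finite subsets of $\mathbb Q$. We prove Theorem 2 for $M$.

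### 7.3. BPI holds in M

Let $\dot B$ be a hereditarily symmetric name for a nontrivial Boolean algebra. We may assume that every condition forces this, by replacing the named object with the two-element algebra when it is not one. Let $s$ be a finite support of $\dot B$, and let Δ be its pointwise stabilizer.

Fix a Γ-invariant set $T$ of hereditarily symmetric names which, in every generic extension, names all elements of $\dot B$. Write $b^1=b$ and $b^0=\neg b$. A subset of a Boolean algebra is *centred* if all its finite meets are nonzero.

Consider Δ-invariant sets $U$ of triples $(p,\tau,\varepsilon)\in P\times T\times2$, with $p\Vdash\tau\in\dot B$, for which
$$U_G=\{(\tau_G)^\varepsilon:(p,\tau,\varepsilon)\in U,\ p\in G\}$$
is forced to be centred. By Zorn's lemma in $V$, choose a maximal such $U$. Invariance gives $U_G\in M$. It suffices to show that $U_G$ contains each element of $\dot B_G$ or its complement.

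Fix $\tau\in T$, and let $\bar t\in\mathbb Q^n$ enumerate a support of τ containing $s$. For $\delta\in\Delta$, the name $\delta\tau$ depends only on $\bar x=\delta\bar t$. Denote it by $\tau_{\bar x}$.

Let $F_0$ consist of the pairs $(p,\sigma)$ with $\operatorname{dom}\sigma\subseteq\Delta\bar t$ such that $p$ forces both of the following:

- $\tau_{\bar x}\in\dot B$ for all $\bar x\in\operatorname{dom}\sigma$;
- $U_{\dot G}\cup\{\tau_{\bar x}^{\sigma(\bar x)}:\bar x\in\operatorname{dom}\sigma\}$ is not centred.

The set $F_0$ is Δ-invariant. In any full generic extension its constraints have a solution: extend $U_G$ to an ultrafilter, and record which $\tau_{\bar x}$ belong to it.

Put $F=\bigcup_{\gamma\in\Gamma}\gamma F_0$. The set $\gamma F_0$ depends only on the coset $\gamma\Delta$, and it constrains only coordinates in $\gamma\Delta\bar t$. Since $\bar t$ includes $s$, distinct cosets give disjoint sets of coordinates. By symmetry, each $\gamma F_0$ is forced to have a solution. Therefore $F$ is a consistent problem.

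By Lemma 7.3, let $\dot c$ be an equivariant name for a solution of $F$. Add to $U$ all triples $(p,\tau_{\bar x},\varepsilon)$ such that $\bar x\in\Delta\bar t$ and
$$p\Vdash\tau_{\bar x}\in\dot B\ \text{ and }\ \dot c(\bar x)=\varepsilon.$$
The enlarged set is Δ-invariant. It is forced to be centred, since a finite failure in a generic extension would give $(p,\sigma)\in F_0$ with $p$ in the generic filter and $\sigma\subseteq c$.

By maximality, these triples already belong to $U$. Taking $\bar x=\bar t$, we see that $U_G$ contains $\tau_G$ or its complement whenever $\tau_G\in\dot B_G$. Hence $U_G$ is an ultrafilter.

### 7.4. The reals of M cannot be well-ordered

Let $e$ be the function added by $P_0$. For $x\in\mathbb Q$, put $r_x=\{n:e(x,n)=x\}$. By density, these reals are distinct, and $e(x,\cdot)$ maps ω onto the rationals $\le x$. Their canonical names satisfy $\gamma\dot r_x=\dot r_{\gamma x}$. Hence $A=\{r_x:x\in\mathbb Q\}$ belongs to $M$.

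Suppose that a name $\dot f$ with finite support $s$ names an injection of $A$ into the ordinals. Choose $x>s$, and a condition $p$ forcing this together with $\dot f(\dot r_x)=\xi$ for some ordinal ξ.

Take a finite support of $p$ containing $s\cup\{x\}$, and split it into the part strictly below $x$ and the rest. Doubling gives γ which fixes $s$ pointwise and moves $x$, such that $p$ and $\gamma p$ are compatible. A common extension forces $\dot f(\dot r_x)=\dot f(\dot r_{\gamma x})$, a contradiction.

### 7.5. Well-ordered choice holds in M

Let $(S_\xi)_{\xi<\theta}\in M$ be a sequence of nonempty sets, with a name $\dot S$ supported by a finite set $s$. Fix a rational $b>s$. The set $A_b=\{r_x:x\le b\}$ is countable in $M$, since the enumeration $n\mapsto r_{e(b,n)}$ has a name supported by $\{b\}$.

In $V$, fix a set $T$ of hereditarily symmetric names naming all elements of $\bigcup_\xi S_\xi$. For each $\tau\in T$, choose a tuple $\bar t_\tau$ enumerating a support of τ. Writing $r_{\bar x}$ for the tuple of reals indexed by $\bar x$, define
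$$f_\tau(r_{\gamma\bar t_\tau})=(\gamma\tau)_G\qquad(\gamma\in\Gamma).$$
Each $f_\tau$ is well defined and has a hereditarily symmetric name fixed by Γ. So $(f_\tau)_{\tau\in T}\in M$, and
$$W=\bigcup_{\tau\in T}f_\tau[A_b^{<\omega}]$$
is well-orderable in $M$. We show that $W$ meets every $S_\xi$.

Take $p\in G$ and $\tau\in T$ with $p\Vdash\tau\in\dot S(\xi)$. Given $q\le p$, take a finite support of $q$ containing $s$, $b$ and the entries of $\bar t_\tau$. Split it into the part strictly below $b$ and the rest.

Doubling, applied downwards, gives γ fixing $s$ pointwise such that all entries of $\gamma\bar t_\tau$ are below $b$ and $\gamma q$ is compatible with $q$. Moreover, $\gamma q\Vdash\gamma\tau\in\dot S(\xi)$. By genericity, some such $(\gamma\tau)_G$ belongs to $S_\xi\cap W$.

A well-order of $W$ now gives a choice function. This completes the proof of Theorem 2. ∎
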